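\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\al}{\boldsymbol{\alpha}}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
\begin{Large}
\textbf{The optimal pair of Robin parameters\\[4pt] for the time-dependent Stokes-Darcy coupling}
\end{Large}

\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\centerline{\textbf{Abstract}}

This paper solves the two-parameter min-max problem of the optimized Schwarz method for the time-dependent Stokes-Darcy system with the Beavers-Joseph-Saffman condition. Discacciati and Vanzan posed this problem and treated it with one parameter frozen and without slip. We remove both restrictions and we allow the zero frequency. There are at most two optimal pairs, each equioscillates at three or more frequencies, and they are found by solving monotone scalar equations. Two optimal pairs do occur. In a limit of small permeability and fine meshes, the second parameter reduces the number of iterations to the order of its square root.

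\bigskip

\section{Introduction}

The Stokes-Darcy system describes a fluid that flows over and into a porous medium. An implicit time discretization leads to a coupled problem at every step, which Robin-Robin iterations \cite{DQV} split into separate Stokes and Darcy solves. Their speed depends on two parameters, $\alpha_f$ and $\alpha_p$. In optimized Schwarz methods \cite{G06}, these are chosen to minimize the largest Fourier convergence factor over the relevant frequencies.

Such two-parameter min-max problems have been solved for several scalar equations: see \cite{G06} for constant coefficients, \cite{GD,GV19} for heterogeneous elliptic problems, and \cite{GLW} for heat transfer. For the steady Stokes-Darcy system, optimized parameters are studied in \cite{DG,GV20,LBHH}. The min-max problem of \cite{DG} is restricted to a hyperbola in the parameter plane, and so is the more recent one of \cite{SDR} for generalized interface conditions. In \cite{GV20} it is observed that the zero frequency needs separate attention.

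The closest work is that of Discacciati and Vanzan \cite{DV}, who computed the convergence factor in the time-dependent case. Here the Stokes symbol is not monotone in the frequency, and it depends on the slip coefficient in a complicated way. They therefore replaced the Beavers-Joseph-Saffman condition by a vanishing tangential velocity, fixed $\alpha_p$ at the minimum of the symbol, and characterized the best $\alpha_f$ on a bounded interval of positive frequencies \cite[Theorem~1]{DV}. To our knowledge, their original problem has remained open.

In this work, we solve it without either simplification (Theorem~\ref{thm:main}). The frequency set may contain zero, a case treated numerically in \cite{DV}, and it may be unbounded. As in \cite{G06,GD,DV}, we follow the local maxima of the convergence factor while the parameters vary. Two further ingredients make this possible here. The first is that the modulus of the convergence factor is strictly log-concave in the logarithm of the frequency between its zeros, for every slip coefficient. The second is the M\"obius invariance of cross-ratios, familiar from ADI parameter problems \cite{W}. It lets us use the log-concavity a second time, to exclude minimizers at which only two local maxima are largest.

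The paper is structured as follows. Section~\ref{sec:setting} recalls the method and the min-max problem. Section~\ref{sec:analysis} proves the log-concavity and characterizes the optimal parameters. Section~\ref{sec:limits} shows that they need not be unique and measures the gain over \cite{DV}.

\section{Setting and formulation of the min-max problem}\label{sec:setting}

We use the setting of \cite[Sect.~3.1]{DV}. The half planes $\Omega_f=\{x<0\}$ and $\Omega_p=\{x>0\}$ are separated by $\Gamma=\{x=0\}$, with normal $\mathbf n=(1,0)$. Let $\mu_f$ be the viscosity, $\boldsymbol\eta_p=\mathrm{diag}(\eta_1,\eta_2)$ the permeability, $S_p$ the storativity and $\xi_f$ the Beavers-Joseph-Saffman coefficient. At one step of the $\theta$-method, the errors of the $m$-th iterate satisfy
\begin{equation}\label{eq:error}
\begin{array}{ll}
\Delta t^{-1}\mathbf u_f^m-\theta\,\nabla\cdot(2\mu_f\nabla^{\mathrm s}\mathbf u_f^m)+\nabla p_f^m=\mathbf 0,\qquad \nabla\cdot\mathbf u_f^m=0 &\mbox{in }\Omega_f,\\[3pt]
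\Delta t^{-1}S_p\,p_p^m-\theta\,\nabla\cdot(\boldsymbol\eta_p\nabla p_p^m)=0&\mbox{in }\Omega_p,\\[3pt]
-(\boldsymbol\sigma^m\mathbf n)_\tau=\xi_f(\mathbf u_f^m)_\tau&\mbox{on }\Gamma,\\[3pt]
-\mathbf n\cdot\boldsymbol\sigma^m\mathbf n-\alpha_f\,\mathbf u_f^m\cdot\mathbf n=p_p^{m-1}+\alpha_f\,\boldsymbol\eta_p\nabla p_p^{m-1}\cdot\mathbf n&\mbox{on }\Gamma,\\[3pt]
p_p^m-\alpha_p\,\boldsymbol\eta_p\nabla p_p^m\cdot\mathbf n=-\mathbf n\cdot\boldsymbol\sigma^m\mathbf n+\alpha_p\,\mathbf u_f^m\cdot\mathbf n&\mbox{on }\Gamma,
\end{array}
\end{equation}
where $\boldsymbol\sigma^m=2\mu_f\nabla^{\mathrm s}\mathbf u_f^m-p_f^m\boldsymbol I$ and $(\cdot)_\tau$ is the tangential part. Set
\[
\eta_p=\sqrt{\eta_1\eta_2},\qquad \kappa=(\mu_f\theta\Delta t)^{-1/2},\qquad \lambda=\sqrt{k^2+\kappa^2}.
\]
By \cite[Proposition~1]{DV}, the convergence factor of \eqref{eq:error} at the frequency $k>0$, for the pair $\al=(\alpha_f,\alpha_p)$, is $|\rho(k,\al)|$, where
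\begin{equation}\label{eq:rho}
\rho=UV,\qquad U=\frac{\G(k)-\alpha_f}{\G(k)+\alpha_p},\qquad V=\frac{\HH(k)-\alpha_p}{\HH(k)+\alpha_f},
\end{equation}
\begin{equation}\label{eq:GH}
\G=\frac1{\eta_p}\Big(k^2+\frac{S_p}{\eta_2\theta\Delta t}\Big)^{-\frac12},\quad
\HH=\frac{2\mu_f\lambda-(2\mu_fk^2\Delta t+1)\mathcal F}{1-k\Delta t\,\mathcal F},\quad
\mathcal F=\frac{\mu_f(k^2+\lambda^2)+\xi_f\lambda}{k^2\Delta t\,(2\mu_fk+\xi_f)}.
\end{equation}
The limit $\xi_f=\infty$ corresponds to zero tangential velocity. At $k=0$ and $k=\infty$ all functions are defined by their limits, so that $\HH=\infty$ and $V=1$ there. The resulting value of $\rho(0,\al)$ is the one found for periodic boundary conditions in \cite[Remark~1]{DV}.

The following assumption is in force throughout.

\begin{assumption}\label{ass}
We have $\mu_f,\eta_1,\eta_2,\Delta t>0$, $S_p\ge0$, $0\le\xi_f\le\infty$ and $\frac12\le\theta\le1$. If $\xi_f=\infty$, any $\theta\in(0,1]$ is allowed. The frequency set is
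\[
K=[k_{\min},k_{\max}]\quad\mbox{or}\quad K=\{0\}\cup[k_{\min},k_{\max}],\qquad 0\le k_{\min}<k_{\max}\le\infty,
\]
and $S_p>0$ if $0\in K$.
\end{assumption}

The last condition only excludes the case $\rho(0,\al)\equiv1$. We write $k_0=\min K$. The problem to be solved is
\begin{equation}\label{eq:minmax}
\rho^\star=\min_{\alpha_f,\alpha_p>0}\RR(\al),\qquad \RR(\al)=\max_{k\in K}|\rho(k,\al)|.
\end{equation}

\begin{remark}
The range $\theta\ge\frac12$ consists of the A-stable $\theta$-methods. We make no claim on \eqref{eq:GH} when $\theta<\frac12$ and $\xi_f<\infty$. However, the interface iteration derived from the weak formulation in \cite[Sect.~2.1]{DV} is covered for all $\theta\in(0,1]$. Indeed, once the fluid pressure is rescaled by $\theta$, its error equations involve only the product $\theta\Delta t$. Its convergence factor is therefore \eqref{eq:rho} with $(\theta,\Delta t)$ replaced by $(1,\theta\Delta t)$.
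\end{remark}

\section{Analysis of the min-max problem}\label{sec:analysis}

We study the dependence of $\rho$ on the frequency in Sect.~\ref{sec:shape}, and we optimize the parameters in Sect.~\ref{sec:opt}. We write $D=k\,\partial_k$ for the derivative with respect to $\log k$, and $x_\pm=\max\{\pm x,0\}$.

\subsection{Log-concavity of the convergence factor}\label{sec:shape}

\begin{proposition}\label{prop:H}
For all $k>0$,
\begin{equation}\label{eq:Hsize}
0\le \HH(k)-\frac1{k\Delta t}-2\mu_f\theta k\le2\mu_f\theta\kappa .
\end{equation}
There is $\widehat k>0$ such that $\HH$ decreases strictly on $(0,\widehat k]$ and increases strictly on $[\widehat k,\infty)$. With $l=\HH(\widehat k)$, we have
\begin{equation}\label{eq:Hconv}
(\HH-l)\,D^2\HH\le(D\HH)^2<\HH\,D^2\HH .
\end{equation}
\end{proposition}

\begin{proof}
Inserting $1/\Delta t=\mu_f\theta(\lambda^2-k^2)$ in \eqref{eq:GH} and cancelling a factor $\lambda-k$ gives
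\[
\HH=\mu_f\,\frac{2\mu_fk^2(\lambda-k)+\theta(\lambda+k)\big(\mu_f(k^2+\lambda^2)+\xi_f\lambda\big)}{k\,\big(\mu_f(\lambda+k)+\xi_f\big)}.
\]
Let $k=\kappa\sinh t$, $w=e^t$, $\beta=\xi_f/(\mu_f\kappa)$ and $\nu=1/\theta-1$. Since $\lambda\pm k=\kappa w^{\pm1}$, we obtain $\HH=\mu_f\theta\kappa\,\psi$ with
\begin{equation}\label{eq:psi}
\psi=\frac1{\sinh t}+w+\nu r_0-(1+\nu)r_2,\qquad r_j=\frac{w^{-j}}{w+\beta}.
\end{equation}
We may assume $0\le\nu\le1$, because $r_j=0$ when $\xi_f=\infty$. Then $|\nu r_0-(1+\nu)r_2|\le w^{-1}=w-2\sinh t$, which proves \eqref{eq:Hsize}.

The main step is the inequality
\begin{equation}\label{eq:third}
|D^3\psi|<D^2\psi .
\end{equation}
Put $T=\tanh t\in(0,1)$ and $q=w^{-2}=(1-T)/(1+T)$, and let primes denote derivatives in $t$. From $D=T\partial_t$ we get, for any smooth $f$,
\[
(D^2+D^3)f=T\,L_+(f',f'',f'''),\qquad (D^2-D^3)f=T^2L_-(f',f'',f'''),
\]
where
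\begin{align*}
L_+(x)&=(1-T^2)(2-3T^2)x_1+T(4-3T^2)x_2+T^2x_3,\\
L_-(x)&=3T(1-T^2)x_1+(3T^2-2)x_2-Tx_3 .
\end{align*}
In particular, $B:=L_+(1,1,1)=2+T(1-T)(4-3T^2)\in(2,3]$ and $L_-(1,1,1)=(1-T)(3T^2-2)$.

The variable $z=w/(w+\beta)\in[0,1]$ satisfies $z'=z(1-z)$. Hence
\begin{align*}
X&:=w\,(r_0',r_0'',r_0''')=(-z^2,\ -z^2+2z^3,\ -z^2+6z^3-6z^4),\\
Y&:=w^3(r_2',r_2'',r_2''')=(-2z-z^2,\ 4z+3z^2+2z^3,\ -8z-7z^2-6z^3-6z^4).
\end{align*}
We expand $X$ and $Y$ in the Bernstein polynomials $\binom4j z^{4-j}(1-z)^j$, $j=0,\dots,4$, which are nonnegative and sum to one. The nonzero coefficients and their images under $L_\pm$ are the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cclll}
 &j&\mbox{coefficient}&L_+&L_-\\ \hline
X&0&(-1,1,-1)&-2+4T+4T^2-3T^3-3T^4&(1+T)(3T^2-2)\\
 &1&\frac12(-1,0,2)&\frac12(-2+7T^2-3T^4)&\frac12(-5T+3T^3)\\
 &2&-\frac16(1,1,1)&-\frac16B&\frac16(1-T)(2-3T^2)\\ \hline
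Y&0&(-3,9,-27)&-6+36T-12T^2-27T^3-9T^4&-18+18T+27T^2+9T^3\\
 &1&(-2,5,-11)&-4+20T-T^2-15T^3-6T^4&-10+5T+15T^2+6T^3\\
 &2&\frac16(-7,15,-31)&\frac16(-14+60T+4T^2-45T^3-21T^4)&\frac16(-30+10T+45T^2+21T^3)\\
 &3&\frac12(-1,2,-4)&\frac12(-2+8T+T^2-6T^3-3T^4)&\frac12(-4+T+6T^2+3T^3)\\ \hline
\end{array}
\]
With $W=\max\{1,2(1-T)^2\}$, we claim that
\begin{equation}\label{eq:bern}
L_+(X)\ge-W,\qquad T^2L_-(X)\ge-1,\qquad L_+(Y)\le3(7T-1)_+,\qquad L_-(Y)\le40T^3 .
\end{equation}
By convexity, it suffices to check each row. In the first row of $X$ we have $L_++2(1-T)^2=3T^2(2-T-T^2)\ge0$ and
\begin{equation}\label{eq:sos}
T^2(1+T)(3T^2-2)+1-T^2=(1+T)\Big(3\big(T^2-\tfrac12\big)^2+\big(T-\tfrac12\big)^2\Big)\ge0 .
\end{equation}
In the other two rows of $X$, both $L_+$ and $T^2L_-$ are at least $-1$. In the first row of $Y$,
\begin{align*}
3(7T-1)-L_+&=3(1-3T)^2(1+T)+3T^2+9T^4,\\
40T^3-L_-&=(4-5T)^2(1+T)+6T(1-T)^2+2 .
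\end{align*}
In the last three rows, $L_+$ is at most $20T-4$, $(64T-14)/6$ and $(9T-2)/2$, and each of these is at most $3(7T-1)_+$. In the same rows $L_-\le18T^3$, since $3T\le2+T^3$ and $3T^2\le1+2T^3$. This proves \eqref{eq:bern}.

Since $D(1/\sinh t)=-1/\sinh t$, we obtain from \eqref{eq:psi} and \eqref{eq:bern}
\[
\frac{(D^2+D^3)\psi}{Tw}=B+\nu qL_+(X)-(1+\nu)q^2L_+(Y)\ge B-qW-6q^2(7T-1)_+ .
\]
For $T\le\frac17$ the right-hand side is positive, as $B>2>qW$. For $T>\frac17$, its product with $(1+T)^2$ is
\[
8-46T+96T^2-49T^3-7T^4+3T^5+3T^6-(1-T^2)W\ \ge\ 8-46T+96T^2-56T^3-W .
\]
Depending on the value of $W$, the last expression equals
\[
(1-T)(7-39T+57T^2)+T^3\qquad\mbox{or}\qquad(1-T)(6-36T+58T^2)+2T^3 .
\]
Both quadratics have negative discriminant, so $(D^2+D^3)\psi>0$. Next, using \eqref{eq:bern}, \eqref{eq:sos} and $1+T\ge2\sqrt T$,
\begin{align*}
w\,(D^2-D^3)\psi&=\frac2T+2+T^2(1+T)(3T^2-2)+\nu T^2L_-(X)-(1+\nu)qT^2L_-(Y)\\
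&\ge\frac2T+T^2-80\,qT^5\ \ge\ 3-40\,T^{9/2}(1-T).
\end{align*}
This is positive because $T^{9/2}(1-T)\le\frac2{11}(\frac9{11})^{9/2}<0.074$. Thus \eqref{eq:third} holds.

We now integrate \eqref{eq:third}. By \eqref{eq:psi}, as $k\to0$ we have $(D^2+D)\psi\to0$ and $(D+1)\psi\to1-1/(1+\beta)\ge0$. Integrating $(D^3+D^2)\psi>0$ twice from $k=0$ shows that both functions are positive. As $k\to\infty$, both $(D^2-D)\psi$ and $(1-D)\psi$ tend to zero. Integrating $(D^3-D^2)\psi<0$ twice from infinity shows that they are positive too. Therefore
\[
|D\HH|<\HH,\qquad|D\HH|<D^2\HH,\qquad|D^3\HH|<D^2\HH .
\]
This gives the second inequality in \eqref{eq:Hconv}. Moreover, $\HH$ is strictly convex in $\log k$ and tends to infinity at both ends, which gives $\widehat k$. Finally, $E=(D\HH)^2/D^2\HH-\HH+l$ vanishes at $\widehat k$, and
\[
DE=D\HH\,\Big(1-\frac{D\HH\,D^3\HH}{(D^2\HH)^2}\Big)
\]
has the sign of $k-\widehat k$. Hence $E\ge0$, which is the first inequality in \eqref{eq:Hconv}.
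\end{proof}

In the next result we allow $\alpha_p=\infty$, in which case $\rho=(\alpha_f-\G)/(\HH+\alpha_f)$.

\begin{proposition}\label{prop:concave}
Let $\alpha_f\in[0,\infty)$ with $\alpha_f\le\G(0)$, and let $l\le\alpha_p\le\infty$. Then $\log|\rho(k,\al)|$ is strictly concave in $\log k$ on every interval of $(0,\infty)$ where $\rho\ne0$.
\end{proposition}

\begin{proof}
Let first $\alpha_p<\infty$. We have
\[
D^2\log|V|=\frac{\alpha_f+\alpha_p}{(\HH-\alpha_p)(\HH+\alpha_f)}\Big[D^2\HH-\frac{(D\HH)^2}{\HH-\alpha_p}-\frac{(D\HH)^2}{\HH+\alpha_f}\Big].
\]
If $\HH>\alpha_p\ge l$, then $D\HH\neq0$ and the bracket is negative by the first inequality in \eqref{eq:Hconv}. If $\HH<\alpha_p$, it is positive by the second one. In both cases $D^2\log|V|<0$.

Let $y=\G/\G(0)\in[0,1)$, with $y=0$ if $S_p=0$. Then $D\G=-\G(1-y^2)$ and $D^2\G=\G(1-y^2)(1-3y^2)$, so that
\[
D^2\log|U|=\frac{(\alpha_f+\alpha_p)(D\G)^2}{\G\,(\G-\alpha_f)(\G+\alpha_p)}\Big[\frac{1-3y^2}{1-y^2}-\frac{\G}{\G-\alpha_f}-\frac{\G}{\G+\alpha_p}\Big].
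\]
If $\G>\alpha_f$, the bracket is negative. If $\G<\alpha_f\le\G(0)$, it is at least
\[
\frac{1-3y^2}{1-y^2}+\frac y{1-y}-1=\frac y{1+y}\ge0 .
\]
Thus $D^2\log|U|\le0$, and the claim follows. Letting $\alpha_p\to\infty$ shows that $\log|\G-\alpha_f|$ is concave in $\log k$. Since $\log(\HH+\alpha_f)$ is strictly convex by \eqref{eq:Hconv}, the case $\alpha_p=\infty$ follows as well.
\end{proof}

\subsection{Optimization of both Robin parameters}\label{sec:opt}

We split the maximum in \eqref{eq:minmax} according to the signs of $U$ and $V$:
\[
M_1=\max_KU_+V_+,\qquad M_2=\max_KU_-V_+,\qquad M_3=\max_KU_-V_-,\qquad M_4=\max_KU_+V_- .
\]
These are continuous functions of $\al$, and $\RR=\max_jM_j>0$. Let $Q_1,\dots,Q_4$ be the closed quadrants of the plane in their usual order, with indices modulo $4$. Where $\rho\ne0$,
\begin{equation}\label{eq:grad}
\nabla_{\al}\log|\rho|=-\frac{1-\rho}{\alpha_f+\alpha_p}\Big(\frac1U,\frac1V\Big),\qquad
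1-\rho=\frac{(\alpha_f+\alpha_p)(\G+\HH)}{(\G+\alpha_p)(\HH+\alpha_f)}>0 .
\end{equation}
Thus $|\rho|$ increases strictly when $\alpha_f$ moves away from $\G(k)$ or $\alpha_p$ moves away from $\HH(k)$. Consequently,
\begin{equation}\label{eq:mono}
\al'-\al\in Q_j\setminus\{\mathbf 0\}\quad\Longrightarrow\quad M_j(\al')<M_j(\al)\quad\mbox{or}\quad M_j(\al')=M_j(\al)=0 .
\end{equation}
We also note the elementary bound
\begin{equation}\label{eq:small}
|\rho|\le\frac{|\G-\alpha_f|}{\min\{\alpha_p,\HH\}} .
\end{equation}

The optimal pairs will lie on one of the sets
\[
C_+=\{\al:\ M_1=M_3>0\},\qquad C_-=\{\al:\ M_2=M_4>0\}.
\]
We denote the common value by $N_+$ on $C_+$ and by $N_-$ on $C_-$. We associate with $C_+$ the endpoint $k_e=k_0$, and with $C_-$ the endpoint $k_e=k_{\max}$. Finally, we introduce the open, possibly empty, intervals
\[
I_+=\{s\in(k_0,k_{\max}):\HH(s)<\HH(k_0)\},\qquad I_-=\{s\in(k_{\min},k_{\max}):\HH(s)<\HH(k_{\max})\}.
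\]

\begin{proposition}\label{prop:curves}
The set $C_\pm$ is the graph of a $C^1$ function of $\alpha_f\in\G(I_\pm)$, which is strictly decreasing for $C_+$ and strictly increasing for $C_-$. If $C_\pm$ is not empty, there is $a_\pm\in\G(I_\pm)$ such that $N_\pm$ increases strictly for $\alpha_f\le a_\pm$ and decreases strictly for $\alpha_f\ge a_\pm$.

The point of $C_\pm$ with $\alpha_f=a_\pm$ is obtained as follows. Let $(\G_e,\HH_e)$ be the value of $(\G,\HH)$ at $k_e$. Let $(\G_\sharp,\HH_\sharp)$ be its value at the unique maximizer $k_\sharp$ of $|\rho(k,(\G_e,\HH_e))|$ on $\{k\in K:\HH(k)<\HH_e\}$. Then the point is the only positive solution of
\begin{equation}\label{eq:apex}
\begin{aligned}
2\alpha_f\alpha_p+(\G_\sharp+\G_e)(\alpha_f-\alpha_p)&=2\G_\sharp\G_e,\\
2\alpha_f\alpha_p-(\HH_\sharp+\HH_e)(\alpha_f-\alpha_p)&=2\HH_\sharp\HH_e,
\end{aligned}
\end{equation}
where the second equation reads $\alpha_p-\alpha_f=2\HH_\sharp$ if $\HH_e=\infty$.
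\end{proposition}

\begin{proof}
Write $(M_e,\widetilde M)=(M_1,M_3)$ for $C_+$ and $(M_e,\widetilde M)=(M_2,M_4)$ for $C_-$.

\smallskip
\emph{Step 1: location of the maxima.} Suppose that $M_2,M_4>0$. Then $\alpha_f=\G(s)$ for some $s$, and there are $k'<s<k''$ in $K$ with $\HH(k')<\alpha_p<\HH(k'')$. Every such $k''$ exceeds $\widehat k$, so $|U|$ and $V$ increase on $[k'',k_{\max}]$. Hence $M_2=|\rho(k_{\max},\al)|$. Moreover $k'\ge k_{\min}$ and $\HH(s)<\HH(k'')\le\HH(k_{\max})$, so $s\in I_-$.

Similarly, if $M_1,M_3>0$, there are $k'<s<k''$ in $K$ with $\HH(k')>\alpha_p>\HH(k'')$. Every such $k'$ is smaller than $\widehat k$. Hence $M_1=|\rho(k_0,\al)|$ and $s\in I_+$.

In both cases $\alpha_p>l$ and $\alpha_f<\G(0)$. The frequencies that contribute to $\widetilde M$ form an interval with compact closure in $(0,\infty)$. By Proposition~\ref{prop:concave}, $\widetilde M$ is attained at a single frequency $\widetilde k$. A maximum of a smooth function over a compact set is $C^1$ in the parameters wherever the maximizer is unique, and its gradient is the one at the maximizer \cite{Dan}. So $M_e$ and $\widetilde M$ are $C^1$ where both are positive, and their logarithmic gradients are given by \eqref{eq:grad} at $k_e$ and $\widetilde k$.

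\smallskip
\emph{Step 2: the curves.} Fix $\alpha_f=\G(s)$ with $s\in I_\pm$. Then $M_e$ is positive for $\alpha_p<\HH_e$, and it tends to zero as $\alpha_p\to\infty$ by \eqref{eq:small}. On the other hand, $\widetilde M$ vanishes for $\alpha_p\le l$ and is positive from some $\alpha_p<\HH_e$ on. By \eqref{eq:mono}, the two functions agree for exactly one $\alpha_p$, where they are positive. The implicit function theorem and the signs in \eqref{eq:grad} give the regularity and the monotonicity of the graph.

\smallskip
\emph{Step 3: $N_\pm$ tends to zero at both ends of $I_\pm$.} Suppose that $s$ tends to $k_0$ in $I_+$, to $k_{\min}$ in $I_-$, or to $k_{\max}$. Then one of $M_e$, $\widetilde M$ involves only frequencies between $s$ and its limit, and it tends to zero by \eqref{eq:small}. At any other end $\bar s$ we have $\HH(\bar s)=\HH_e<\infty$, and $\widehat k$ lies strictly between $\bar s$ and $k_e$. For $s$ near $\bar s$, the point $s$ lies between $\widetilde k$ and $\widehat k$, so $\HH(s)<\HH(\widetilde k)<\alpha_p<\HH_e$. Hence $\alpha_p\to\HH_e$ and $M_e=|\rho(k_e,\al)|\to0$.

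\smallskip
\emph{Step 4: $N_\pm$ has only one critical point.} At a critical point, the gradients \eqref{eq:grad} at $k_e$ and $\widetilde k$ are both normal to the curve, so they are parallel. Let $(U_e,V_e)$ be the value of $(U,V)$ at $k_e$. The product $UV$ is the same at the two frequencies, while the signs of the factors are opposite. Therefore
\begin{equation}\label{eq:antipodal}
U(\widetilde k)=-U_e,\qquad V(\widetilde k)=-V_e .
\end{equation}
Consider $\rho_e(k)=\rho(k,(\G_e,\HH_e))$, which does not depend on $\al$. It is a cross-ratio of $\G,-\HH,\G_e,-\HH_e$, and the M\"obius map $x\mapsto(x-\alpha_f)/(x+\alpha_p)$ sends these points to $U,1/V,U_e,1/V_e$. Hence, as one can also check by substitution,
\[
\rho_e=\frac{(U-U_e)(V-V_e)}{(1-UV_e)(1-U_eV)} .
\]
Both factors in the denominator are positive, by the same computation as for $1-\rho$ in \eqref{eq:grad}. At $\widetilde k$ they equal $1+\rho$. Differentiating and using \eqref{eq:antipodal}, we find at $k=\widetilde k$
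\[
D\log|\rho_e|=\Big(\frac12-\frac{\rho}{1+\rho}\Big)\Big(\frac{DU}U+\frac{DV}V\Big)=\frac{1-\rho}{2(1+\rho)}\,D\log|\rho| .
\]
The factor on the right is positive, and $\widetilde k$ is a local maximizer of $|\rho|$ in $K$. So $\widetilde k$ satisfies the first-order condition for a maximum of $\log|\rho_e|$ on the interval $\{k\in K:\HH(k)<\HH_e\}$, also when it is $k_{\min}$ or $k_{\max}$. On this interval $\rho_e\ne0$, and $\log|\rho_e|$ is strictly concave in $\log k$ by Proposition~\ref{prop:concave}. Thus $\widetilde k$ is its unique maximizer $k_\sharp$, whatever the critical point.

Clearing denominators in \eqref{eq:antipodal} now gives \eqref{eq:apex}. This is a nonsingular linear system for $\alpha_f\alpha_p$ and $\alpha_f-\alpha_p$, and these two numbers determine a positive pair. Hence there is at most one critical point. Since $N_\pm>0$, Step~3 completes the proof.
\end{proof}

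We can now define four candidates for the optimum:
\begin{equation}\label{eq:cand}
\begin{array}{ll}
\al^{(1)}\in C_-:\quad N_-=M_1,\quad\alpha_f\le a_-,\qquad&\al^{(3)}\in C_-:\quad N_-=M_3,\quad\alpha_f\ge a_-,\\[4pt]
\al^{(4)}\in C_+:\quad N_+=M_4,\quad\alpha_f\le a_+,\qquad&\al^{(2)}\in C_+:\quad N_+=M_2,\quad\alpha_f\ge a_+ .
\end{array}
\end{equation}
By \eqref{eq:mono}, as $\alpha_f$ grows along $C_-$, $M_1$ does not increase and $M_3$ does not decrease. Along $C_+$ the same holds for $M_4$ and $M_2$, respectively. In each equation of \eqref{eq:cand}, the difference of the two sides is therefore strictly monotone on the indicated branch. So each candidate is unique if it exists.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, problem \eqref{eq:minmax} has one or two solutions, and $0<\rho^\star<1$. At every local minimizer of $\RR$, at least three of $M_1,\dots,M_4$ are equal to $\RR$. In particular, $|\rho|$ then attains its maximum at three or more frequencies.

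Moreover, there is a pair $\al^0$ at which $M_1=M_3$ and $M_2=M_4$, and any such pair identifies the solutions as follows.
\begin{itemize}
\item If $M_1(\al^0)=M_2(\al^0)$, then $\al^0$ is the unique solution.
\item If $M_1(\al^0)<M_2(\al^0)$, then at least one of $\al^{(1)}$, $\al^{(3)}$ exists, and the solutions are those of them with the least value of $\RR$.
\item If $M_1(\al^0)>M_2(\al^0)$, then the same holds with $\al^{(2)}$, $\al^{(4)}$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Existence.} Let $A=[\G(k_{\max}),\G(k_0)]$ and $l_K=\min_K\HH$. For the moment we allow $\alpha_f=0$, which belongs to $A$ if $k_{\max}=\infty$. Moving $\alpha_f$ to the nearest point of $A$ does not increase $\RR$, and neither does raising $\alpha_p$ to $l_K$ if it is smaller.

For $\alpha_p=2l_K$, the function $\max\{M_3,M_4\}$ is continuous and positive on $A$, and it does not decrease with $\alpha_p$. By \eqref{eq:small}, $M_1,M_2\le\G(k_0)/\alpha_p$ for $\alpha_f\in A$. Hence there is $b>l_K$ such that
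\begin{equation}\label{eq:top}
M_1+M_2\le\max\{M_3,M_4\}\qquad\mbox{for }\alpha_f\in A,\ \alpha_p\ge b .
\end{equation}
In this region $\RR$ does not decrease with $\alpha_p$. So $\RR$ attains its infimum in the rectangle $A\times[l_K,b]$. The minimum is not at $\alpha_f=0$, since there $M_2=M_3=0$ and a small increase of $\alpha_f$ lowers $\RR$. At the corner $(\G(k_{\max}),l_K)$ we have $0\le U<1$ and $0\le V\le1$ on $K$. Thus $0<\rho^\star<1$.

The function $M_1+M_4-M_2-M_3$ is nonnegative on the left side of the rectangle and nonpositive on its right side. The function $M_1+M_2-M_3-M_4$ is nonnegative on the lower side and, by \eqref{eq:top}, nonpositive on the upper side. By the Poincar\'e-Miranda theorem \cite{K}, two continuous functions with these signs have a common zero $\al^0$. There $M_1=M_3$ and $M_2=M_4$. Its first component is positive, since otherwise all the $M_j$ would vanish.

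\smallskip
\emph{Equioscillation.} Let $\al$ be a local minimizer, and call $j$ active if $M_j(\al)=\RR(\al)$. If all active indices were contained in some $\{j,j+1\}$, a small step in the direction of $Q_j\cap Q_{j+1}$ would lower $\RR$ by \eqref{eq:mono}. Hence $2$ and $4$ are active, or $1$ and $3$ are.

In the first case $\al\in C_-$. If $\alpha_f\le a_-$, we move along $C_-$ towards smaller $\alpha_f$. This lowers $M_2=M_4$ by Proposition~\ref{prop:curves}, and it lowers $M_3$ or keeps it zero. So $1$ must be active, and $\al=\al^{(1)}$. If $\alpha_f\ge a_-$, we move the other way and find that $3$ is active and $\al=\al^{(3)}$. In the second case, the same argument on $C_+$ gives $\al=\al^{(4)}$ or $\al=\al^{(2)}$. In all cases at least three indices are active. The corresponding frequencies are distinct, because the signs of $(U,V)$ differ.

\smallskip
\emph{Number of solutions.} Let $\al\ne\al'$ be solutions, and choose $j$ with $\al'-\al\in Q_j$. By \eqref{eq:mono}, $j$ is inactive at $\al'$ and $j+2$ is inactive at $\al$. A solution has at most one inactive index. Hence any two distinct solutions have opposite inactive indices, which is impossible for three solutions.

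\smallskip
\emph{The three cases.} Suppose that all $M_j(\al^0)$ are equal. For $\al\ne\al^0$, choose $j$ with $\al^0-\al\in Q_j$. Then $\RR(\al)\ge M_j(\al)>M_j(\al^0)=\RR(\al^0)$, which proves the first case.

Next, let $M_1(\al^0)<M_2(\al^0)$, and suppose that $1$ and $3$ are active at a solution $\al$. Then $\al\ne\al^0$. If $\al^0-\al\in Q_1$, then \eqref{eq:mono} gives
\[
M_1(\al^0)<M_1(\al)=M_3(\al)\le M_3(\al^0),
\]
a contradiction. The quadrant $Q_3$ is excluded in the same way. If $\al^0-\al\in Q_j$ with $j\in\{2,4\}$, then $\RR(\al)\ge M_j(\al)>M_j(\al^0)=\RR(\al^0)$, again a contradiction. So $2$ and $4$ are active at every solution, which is therefore $\al^{(1)}$ or $\al^{(3)}$. The third case follows by exchanging odd and even indices.
\end{proof}

\begin{remark}
The choice $\alpha_p=l$ of \cite{DV} gives $M_3=M_4=0$. By Theorem~\ref{thm:main}, it is never optimal for \eqref{eq:minmax}, not even locally.
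\end{remark}

\begin{remark}
No search in the plane is needed to apply the theorem. For given $\alpha_f$, the point of $C_\pm$ solves a monotone equation in $\alpha_p$. The pair $\al^0$ lies on $C_+$ or $C_-$, along which $M_2-M_4$ and $M_1-M_3$, respectively, are monotone. The numbers $a_\pm$ are given by \eqref{eq:apex}, and the equations \eqref{eq:cand} are monotone. If $\widehat k\le k_0$, then $C_+$ is empty and the second case applies. If $\widehat k\ge k_{\max}$, then $C_-$ is empty and the third case applies.
\end{remark}

\section{Results in limit regimes}\label{sec:limits}

In this section $S_p=0$ and $K=[k_{\min},k_{\max}]$ with $0<k_{\min}<k_{\max}<\infty$. Subsection~\ref{sec:two} shows that the number of solutions in Theorem~\ref{thm:main} is sharp, and Subsection~\ref{sec:gain} compares $\rho^\star$ with the value obtained by freezing $\alpha_p$. By \eqref{eq:mono}, all solutions lie in the rectangle $\G(K)\times\HH(K)$.

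\subsection{Small time steps: two optimal pairs}\label{sec:two}

\begin{proposition}\label{prop:two}
Fix $K$, $\mu_f$, $\theta$ and $\xi_f$. For every sufficiently small $\Delta t$, there is $\eta_p\in[\Delta t/2,2\Delta t]$ for which \eqref{eq:minmax} has exactly two solutions.
\end{proposition}

\begin{proof}
Put $\gamma=\Delta t/\eta_p$, $x=1/k$, $\alpha_f=\gamma p/\Delta t$ and $\alpha_p=q/\Delta t$. Then $\alpha_f=\G(s)$ with $s=1/p$. By \eqref{eq:Hsize}, $\Delta t\,\HH\to x$ locally uniformly as $\Delta t\to0$. Hence $\widehat k>k_{\max}$ for small $\Delta t$, and $\rho$ tends locally uniformly to
\[
\rho_0=\frac{x-p}{x+q/\gamma}\cdot\frac{x-q}{x+\gamma p}=\frac{(x-p)(x-q)}{x^2+(\gamma p+q/\gamma)x+pq}.
\]
This has the form of the convergence factor for diffusion with a discontinuous coefficient, and we use the idea of exchanging the two parameters as in \cite{GD}.

Let $\gamma\ne1$. If $(\gamma-1)(p-q)<0$, the exchange keeps the numerator and increases the denominator, so $(p,q)$ does not minimize $\max|\rho_0|$. If $p=q$, then $|\rho_0|$ is maximal only at one or both endpoints. Since $V/U=(x+p/\gamma)/(x+\gamma p)$ is strictly monotone in $x$, the gradients \eqref{eq:grad} at these points are linearly independent. They have a common descent direction, so again $(p,q)$ is not a minimizer. Thus all minimizers of the limit problem satisfy $(\gamma-1)(p-q)>0$.

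The rescaled solutions of \eqref{eq:minmax} stay in a compact set and accumulate only at minimizers of the limit problem. Moreover $\Delta t\,(\HH(s)-\alpha_p)=p-q+o(1)$. So, for small $\Delta t$, all solutions satisfy $\HH(s)>\alpha_p$ when $\gamma=2$, and $\HH(s)<\alpha_p$ when $\gamma=\frac12$.

Fix such a $\Delta t$. Consider the set of $\gamma\in[\frac12,2]$ that admit a solution with $\HH(s)\ge\alpha_p$, and the set of those that admit one with $\HH(s)\le\alpha_p$. These sets are closed and nonempty, and they cover the interval, so they intersect. Equality $\HH(s)=\alpha_p$ cannot hold at a solution: as $\HH$ decreases on $K$, it would give $M_2=M_4=0$, contrary to Theorem~\ref{thm:main}. Any $\gamma$ in the intersection therefore has two distinct solutions.
\end{proof}

\subsection{Small permeability: the gain from the second parameter}\label{sec:gain}

Let $\rho^{\rm fr}=\min_{\alpha_f}\RR(\alpha_f,l)$ be the best value with $\alpha_p$ frozen at $l$. For $\xi_f=\infty$ this is the value reached in \cite[Theorem~1]{DV}. With $l_K=\min_K\HH$, set
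\[
c=\sqrt{2\mu_f\theta/\eta_p},\qquad g=\G(k_{\max}),\qquad\omega=\frac cg=\sqrt{2\mu_f\theta\eta_p}\;k_{\max},\qquad\varepsilon=\frac{g+l_K}c .
\]

\begin{proposition}\label{prop:gain}
Fix $\mu_f$, $\theta$, $\Delta t$ and $k_{\min}$, and let $\eta_p\to0$ and $k_{\max}\to\infty$. The following holds uniformly in $\xi_f$.
\begin{itemize}
\item If $\omega$ stays bounded, then
\[
\rho^\star\sim\frac{(1+\omega^2)^{1/4}-1}{(1+\omega^2)^{1/4}+1}.
\]
If $\omega\to0$, then $\rho^\star\sim\omega^2/8$ and $\rho^{\rm fr}\sim(3-2\sqrt2)\,\omega^2$.
\item If $\omega\to\infty$, then $\varepsilon\to0$ and
\[
1-\rho^\star\sim2\sqrt\varepsilon,\qquad 1-\rho^{\rm fr}\le(4+o(1))\,\varepsilon .
\]
The first rate is reached by $\alpha_f=g+d$, $\alpha_p=l_K+d$, with $d=\frac c2(\sqrt\varepsilon-\varepsilon)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S=\alpha_f+\alpha_p$, $P=\alpha_f\alpha_p$ and $\delta=\alpha_f-\alpha_p$. Then
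\begin{equation}\label{eq:Phi}
\Phi:=\frac{1+\rho}{1-\rho}=\frac{2\G\HH+2P+\delta(\G-\HH)}{S\,(\G+\HH)} .
\end{equation}
For $\Lambda\ge1$, the bound $|\rho|\le(\Lambda-1)/(\Lambda+1)$ is equivalent to $1/\Lambda\le\Phi\le\Lambda$. By \eqref{eq:Hsize}, we have on $K$
\begin{equation}\label{eq:product}
0\le\HH-c^2/\G=\HH-2\mu_f\theta k=O(1).
\end{equation}

Let $\omega$ be bounded. Passing to subsequences, we may assume $\omega\to\omega_0$. Write $k=k_{\max}x$, $\alpha_f=g/s$ and $\alpha_p=\omega^2gr$. It suffices to consider $0<s\le1$ and $0<r\le1+o(1)$. By \eqref{eq:product}, $\HH=\omega^2g\,(x+o(1))$, so that, uniformly,
\[
\frac\rho{\omega^2}=-\frac{(x-s)(x-r)}{(1+\omega_0^2sx)(1+\omega_0^2rx)}+o(1).
\]
The limit problem is posed for $x,s,r\in[0,1]$. If $\omega_0=0$, its value is $\frac18$, the least maximum norm of a monic quadratic on $[0,1]$. Freezing $\alpha_p$ forces $r\to0$, and the value becomes $\min_s\max\{s^2/4,1-s\}=3-2\sqrt2$.

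If $\omega_0>0$, let $\phi,\phi_s,\phi_r,\phi_1$ be the arctangents of $\omega_0x,\omega_0s,\omega_0r,\omega_0$. In the limit,
\[
\rho=-\tan(\phi-\phi_s)\tan(\phi-\phi_r),\qquad\Phi=\frac{\cos(2\phi-\phi_s-\phi_r)}{\cos(\phi_s-\phi_r)},\qquad0\le\phi\le\phi_1 .
\]
Hence $\min\Phi\le\cos\phi_1\max\Phi$, and $\Lambda^2\ge1/\cos\phi_1=(1+\omega_0^2)^{1/2}$. Equality is reached for $\phi_s+\phi_r=\phi_1$ and $\cos^2(\phi_s-\phi_r)=\cos\phi_1$. This proves the first claim.

Now let $\omega\to\infty$. By \eqref{eq:product} we have $l_K=O(1)$, so $\varepsilon\to0$. We also have $\G+\HH\ge2c$ and $2\G\HH/(\G+\HH)\le c+O(1)$. For the stated pair, $S=c\sqrt\varepsilon$, and \eqref{eq:Phi} gives
\[
\Phi\le\frac{c+O(1)}S+\frac S{4c}+1=\frac{1+o(1)}{\sqrt\varepsilon}.
\]
For this pair the numerator in \eqref{eq:Phi} equals
\[
(g+l_K)(\G+\HH)+2(\G-g)(\HH-l_K)+2(P-gl_K).
\]
The last two terms are nonnegative, so $\Phi\ge\sqrt\varepsilon$. Thus $1-\rho^\star\ge(2-o(1))\sqrt\varepsilon$.

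Conversely, let any pair satisfy $1/\Lambda\le\Phi\le\Lambda$ on $K$. Where $\HH=l_K$, we have $\G\ge c^2/l_K$ and $\HH/\G\le\varepsilon^2$. At $k_{\max}$, we have $\HH\ge c^2/g$ and $\G/\HH\le\varepsilon^2$. At these two frequencies, $\Phi\ge1/\Lambda$ implies
\begin{equation}\label{eq:ends}
\frac S\Lambda-\delta\le\frac{2l_K(1+P/c^2)}{1-\varepsilon^2},\qquad\frac S\Lambda+\delta\le\frac{2g(1+P/c^2)}{1-\varepsilon^2}.
\end{equation}
Between them there is a frequency where $\G=\HH=c_*$, with $c\le c_*\le c+O(1)$. There $\Phi\le\Lambda$ gives
\begin{equation}\label{eq:cross}
c^2+P\le\Lambda Sc_* .
\end{equation}
Adding the inequalities \eqref{eq:ends} and using \eqref{eq:cross}, we get $1/\Lambda\le(1+o(1))\,\varepsilon\Lambda$. Hence $1-\rho^\star\le(2+o(1))\sqrt\varepsilon$.

Finally, let $\alpha_p=l\le l_K$. Then $gP/c^2\le\varepsilon^2\alpha_f$, and the second inequality in \eqref{eq:ends} gives $\alpha_f\le(1+o(1))(2g+l_K)$. So $S\le(2+o(1))\,c\varepsilon$, and \eqref{eq:cross} yields $\Lambda\ge(1-o(1))/(2\varepsilon)$. This is the bound on $\rho^{\rm fr}$.
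\end{proof}

\begin{remark}
In the worst case, the number of stationary iterations needed for a given tolerance is proportional to $1/|\log\RR|$. For $\omega\to\infty$, the second parameter reduces it from at least the order $\varepsilon^{-1}$ to the order $\varepsilon^{-1/2}$. For $\omega\to0$ both choices converge fast, and the convergence factor improves only by the ratio $(3+2\sqrt2)/8\approx0.73$.
\end{remark}

\section{Conclusions}

We have characterized all optimal pairs of Robin parameters for the time-dependent Stokes-Darcy coupling, with the Beavers-Joseph-Saffman condition and with or without the zero frequency. They always equioscillate at three or more frequencies, and there are at most two of them. This number cannot be lowered, and the gain over freezing one parameter is unbounded. As in \cite{DV}, the analysis concerns the Fourier convergence factor of the stationary iteration on a flat interface. It does not identify the best parameters under Krylov acceleration or on general domains.

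\end{document}
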